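\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\al{\alpha}
\def\th{\theta}
\def\la{\lambda}
\def\om{\omega}
\def\eps{\varepsilon}
\def\ka{\varkappa}
\def\E{\mathbb E}
\def\R{\mathbb R}
\def\F{\mathcal F}
\def\Cm{\mathcal C}
\def\PD{\operatorname{PD}}
\def\tPD{\widetilde{\operatorname{PD}}}

\title{All eigenmeasures of a random multiplicator, and the characterization
of the quasi-Lebesgue, stable and Poisson--Dirichlet measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multiply every term of a positive convergent series by an independent copy of
a fixed non-lattice random variable. We find all $\sigma$-finite measures,
subject to a growth condition, which this operation reproduces up to a
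constant factor. They are built from gamma processes, stable processes and
single terms with power densities. It follows that two multiplicators suffice
to characterize the quasi-Lebesgue measure, each stable law, the Brownian
motion, and each Poisson--Dirichlet measure $\PD(\al,\th)$ with $\th>0$. For
$\th<0$ one multiplicator suffices. This answers questions of Vershik and of
Arguin. We also find all homogeneous measures of positive degree which are
reproduced by every multiplicator. They form an infinite-dimensional family,
and satisfy a general form of the Markov--Krein identity.

\smallskip
{\it Keywords.} Gamma process, stable processes, quasi-Lebesgue measure,
Poisson--Dirichlet measures, multiplicators, Choquet--Deny theorem,
Markov--Krein identity.
\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this paper is to decide how far the gamma process, the stable
processes and the Poisson--Dirichlet measures are determined by their
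multiplicative symmetries. Tsilevich, Vershik and Yor~\cite{TVY} attached to
a positive function $a$ a Markov operator $R_a$ on the cone of positive
convergent series. It multiplies each term by its own independent copy of the
random variable $a$. The conic part $\tPD(\th)$ of their quasi-Lebesgue
measure, a $\sigma$-finite measure equivalent to the law of the gamma
process, is an eigenmeasure of these operators. They asked whether
multiplicative symmetry singles out the gamma process, and what takes its
place for the stable processes, which lead from the gamma process to the
Brownian motion. We approach both questions by listing all eigenmeasures of
$R_a$.

Series with a single term give a useful model. Here $R_a$ is a multiplicative
convolution on the half-line, and three facts are classical.

\begin{description}
\item[1. Power laws.] The measure $z^{-\al-1}dz$ is an eigenmeasure with
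eigenvalue $\E a^\al$. If $a$ is non-lattice, every locally finite
eigenmeasure is a mixture of such measures~\cite{De}.
\item[2. The exponent is recorded in the past.] When time is reversed, the
factors received by the term are independent, and their law is the law of $a$
tilted by $a^\al$.
\item[3. Behavior at zero.] For $\al<0$ the measure $z^{-\al-1}dz$ is finite
near zero, so it can describe one term of a longer series. For $0\le\al<1$ it
is infinite near zero but integrates $z$ there, so it can serve as a L\'evy
measure.
\end{description}

Our main result, Theorem~\ref{th:main}, says that these facts account for all
eigenmeasures on the infinite-dimensional cone. Each term of the series has a
hidden {\it index} $\al$. Terms of negative index come individually, terms of
index $0$ form a quasi-Lebesgue process, and terms of positive index form a
superposition of stable processes. The theorem has four consequences.

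\begin{description}
\item[A. Uniqueness.] Invariance under $R_a$ and $R_{1/a}$, for one suitable
$a$, characterizes the mixtures of the measures $\tPD(\th)$. Other pairs of
multiplicators characterize the stable laws (Section~\ref{s:two}).
\item[B. The two-parameter family.] The same principle characterizes
$\PD(\al,\th)$ for every $\th\ne0$. The known range of parameters, that is,
$\th>-\al$ for $0\le\al<1$ and $\th\in\{|\al|,2|\al|,\dots\}$ for $\al<0$,
comes out of the proof (Section~\ref{s:PD}).
\item[C. The general Markov--Krein identity.] The homogeneous measures of
degree $\th>0$ which are eigenmeasures of all multiplicators are exactly
those whose Laplace transform is proportional to
$$
\exp\Big(-\int_{(-\infty,1]}\log\|f\|_\al\,\tau(d\al)\Big).
$$
Here $\tau$ is a measure of mass $\th$. It is arbitrary on $[0,1]$, while on
the negative axis it is atomic and $\tau\{\al\}/|\al|$ is an integer
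(Section~\ref{s:mk}).
\item[D. The Brownian motion.] For symmetric noises the non-negative indices
fill the interval $[0,2]$. The quasi-Lebesgue measure and the white noise
are its two ends (Section~\ref{s:bm}).
\end{description}

We now compare this with earlier work. Quasi-invariance alone does not
characterize the gamma process: Lifshits and Shmileva~\cite{LS} found many
other quasi-invariant Poisson measures. Vershik~\cite{Ve} proved a uniqueness
theorem for the quasi-Lebesgue measure under the full group of multiplicators
with $\int\log a=0$; see also Dello Schiavo and Sodini~\cite{DS}. In the same
paper he asked for a direct characterization of the conic measure
$\tPD(\th)$, and A provides one. The operator $R_a$ sees only the sizes of
the atoms, so it imposes a much weaker condition than the action of the
group.

On the logarithmic scale $R_a$ moves particles by independent random walks.
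Invariant probability measures of such systems were described by
Liggett~\cite{Li}. Laws whose gaps are invariant were described by Ruzmaikina
and Aizenman~\cite{RA} and by Shkolnikov~\cite{Sh}. Arguin~\cite{Ar} adapted
the theorem of~\cite{RA} to characterize the mixtures of $\PD(\al,0)$, and
asked whether the family $\PD(\al,\th)$ has a characterization of this kind.
This is answered by B. The results on gaps concern homogeneous measures of
degree zero, a case which we do not discuss separately. Neither the gamma
process nor the negative indices occur in that case.

The identity in C is due to Cifarelli and Regazzini~\cite{CR} for
$\tau=\th\delta_0$ and to Tsilevich~\cite{Ts} for $\tau=\th\delta_\al$ with
$0<\al<1$. Averages of $\log\|f\|_\al$ also appear in the classification of
monotone additive statistics by Mu, Pomatto, Strack and Tamuz~\cite{MPST}.
That theorem, which we do not use, explains the shape of the formula, but
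does not say which $\tau$ come from measures.

Several ingredients of the proof are borrowed. Exchangeability of past
increments was exploited by Arguin and Aizenman~\cite{AA}. The derivation of
Choquet--Deny theorems from de Finetti's theorem goes back to Alzaid, Rao and
Shanbhag~\cite{ARS}. Lemma~\ref{l:gibbs} is a $\sigma$-finite, multitype
version of the description of the canonical Gibbs states of an ideal
gas~\cite{Ge,Ka}. The symmetry which we find for stable laws is a Markov one;
we do not construct the non-linear groups suggested in~\cite{TVY}.

The plan is as follows. Section~\ref{s:cone} fixes the notation.
Section~\ref{s:basic} introduces the basic measures and states the
classification, which is proved in Sections~\ref{s:index} and~\ref{s:proof}.
Sections~\ref{s:two}--\ref{s:bm} contain A--D in this order.

\section{Multiplicators and Markov operators on the cone}\label{s:cone}

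Let $(X,\nu)$ be a standard Borel space with a non-atomic probability
measure, and let $X_1,X_2,\dots$ be independent points with law $\nu$. The
symbol $\E$ refers to these points unless another law is specified. Denote by
$C$ the cone of sequences
$$
\om=(z_0;z_1,z_2,\dots),\qquad z_0\ge0,\quad z_1\ge z_2\ge\dots\ge0,\quad
0<|\om|:=\sum_{i\ge0}z_i<\infty,
$$
and by $\Sigma$ the simplex $\{|\om|=1\}$. The positive $z_i$ with $i\ge1$
are the {\it terms} of $\om$, and $z_0$ is its {\it diffuse part}. The cone
of~\cite{TVY} is the face $z_0=0$. A {\it one-term series} has exactly one
term and no diffuse part. With $\om$ we associate a random measure and its
linear functionals,
$$
\eta_\om=z_0\nu+\sum_{i\ge1}z_i\delta_{X_i},\qquad
\langle f,\om\rangle=\int f\,d\eta_\om .
$$

A {\it multiplicator} is an integrable function $a:X\to(0,\infty)$. We call
it {\it bounded} if $\log a$ is bounded, and {\it non-lattice} if the law of
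$\log a$ is not concentrated on an arithmetic progression. Only the law of
$a$ will matter. We write $a\otimes b$ for a multiplicator distributed as the
product of independent copies of $a$ and $b$. Put
$$
M_a(\al)=\int a^\al d\nu,\qquad \|a\|_\al=M_a(\al)^{1/\al},\qquad
\|a\|_0=\exp\int\log a\,d\nu .
$$
At $\al=0$ the quotient $(M_a(\al)-1)/\al$ means $\int\log a\,d\nu$. For a
bounded non-constant $a$, the function $\al\mapsto\|a\|_\al$ is strictly
increasing.

\begin{definition}
The Markov operator $R_a$ replaces $z_0$ by $z_0\int a\,d\nu$, replaces each
term $z_i$ by $a(X_i)z_i$, and reorders the terms. A non-zero measure $m$ on
$C$ is an eigenmeasure of $R_a$ if its image $mR_a$ equals $\la m$ for some
$\la\in(0,\infty)$. The measure $m$ is tempered if
$\int_{|\om|>\eps}e^{-|\om|}dm<\infty$ for all $\eps>0$.
\end{definition}

The {\it Laplace transform} of $m$ is
$\Psi_m(f)=\int\E e^{-\langle f,\om\rangle}dm(\om)$. Clearly
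$\Psi_{mR_a}(f)=\Psi_m(a\otimes f)$. If $\Psi_m(1)<\infty$, then the values
of $\Psi_m$ at bounded $f\ge1$ determine $m$, because they form the Laplace
functional of $\eta_\om$ under the finite measure $e^{-|\om|}m$.

Let $P$ be a probability measure on $\Sigma$ and let $\th\in\R$. In the
coordinates $\om=ry$, $y\in\Sigma$, the measure $P\times r^{\th-1}dr$ is
tempered and homogeneous of degree $\th$. Write $R_ay=\sigma S_ay$ with
$\sigma=\langle a,y\rangle$ and $S_ay\in\Sigma$. The substitution
$r\mapsto r/\sigma$ shows that $P\times r^{\th-1}dr$ is an eigenmeasure of
$R_a$ with eigenvalue $\la$ if and only if
\begin{equation}\label{twist}
\int_\Sigma\E\big[\sigma^{-\th}F(S_ay)\big]dP(y)=\la\int_\Sigma F\,dP
\qquad\text{for all }F\ge0 .
\end{equation}

\section{Basic measures and the classification theorem}\label{s:basic}

\begin{definition}
A non-zero finite measure $p$ on $(-\infty,1]$ is admissible if its
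restriction to $(-\infty,0)$ has the form $\sum_i\ka_i\delta_{-\ka_i}$, where
$(\ka_i)$ is an empty, finite or infinite sequence of positive numbers,
possibly with repetitions.
\end{definition}

A {\it marked series} is a point of $C$ each of whose terms carries a real
number, its {\it index}. The operators $R_b$ act on marked series by keeping
the indices. Given an admissible $p$, let $\hat Q_p$ be the law of the marked
series made of the following independent parts:
\begin{itemize}
\item for each $i$, one term of index $-\ka_i$, having the standard gamma
distribution with parameter $\ka_i$;
\item the points $(z,\al)$ of a Poisson process on $(0,\infty)\times[0,1)$
with mean measure $e^{-z}z^{-\al-1}dz\;p(d\al)/\Gamma(1-\al)$;
\item the diffuse part $z_0=p\{1\}$.
\end{itemize}
The mean of $|\om|$ under $\hat Q_p$ is the total mass of $p$.

\begin{definition}
Put $\hat L_p=e^{|\om|}\hat Q_p$. The basic measure $L_p$ is the image of
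$\hat L_p$ when the indices are erased.
\end{definition}

For $p=\th\delta_0$ this is the definition of $\tPD(\th)$ in~\cite{TVY}. For
$p=t\delta_\al$ with $0<\al<1$, the measure $L_p$ is a multiple of the conic
part of an $\al$-stable process. For $\al=1$ it is concentrated at the purely
diffuse point $(t;0,0,\dots)$. For $p=k\ka\delta_{-\ka}$ it is the image of
$\prod_{i=1}^kz_i^{\ka-1}dz_i/\Gamma(\ka)$ under ordering.

For a bounded multiplicator $f$ put
\begin{equation}\label{Phi}
\Phi_p(f)=\prod_iM_f(-\ka_i)\cdot
\exp\Big(-\int_{[0,1]}\frac{M_f(\al)-1}{\al}\,p(d\al)\Big).
\end{equation}
Let $T_fp$ be the admissible measure equal to $p$ on $(-\infty,0)$ and to
$M_f(\al)p(d\al)$ on $[0,1]$.

\begin{lemma}\label{l:basic}
For bounded $f$ and $b$ we have $\Psi_{L_p}(f)=\Phi_p(f)$ and
$\hat L_pR_b=\Phi_p(b)\hat L_{T_bp}$.
\end{lemma}

\begin{proof}
The first formula follows from the exponential formula for Poisson processes
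and the integrals
$$
\int_0^\infty e^{-tz}\frac{z^{\ka-1}}{\Gamma(\ka)}\,dz=t^{-\ka},\qquad
\int_0^\infty(e^{-z}-e^{-tz})\frac{z^{-\al-1}}{\Gamma(1-\al)}\,dz
=\frac{t^\al-1}{\al}.
$$
It remains true for $\hat L_p$ if $f=f(x,\al)$ also depends on the index,
with $M_f(\al)=\int f(x,\al)^\al d\nu(x)$ and with the diffuse part given the
index $1$. As in Section~\ref{s:cone}, these transforms determine a measure
on marked series. The second formula now follows from
$\Phi_p(b\otimes f)=\Phi_p(b)\Phi_{T_bp}(f)$.
\end{proof}

\begin{theorem}\label{th:main}
Let $a$ be a non-lattice multiplicator and let $m$ be a tempered eigenmeasure
of $R_a$. Then
\begin{equation}\label{repr}
m=m_1+\int L_p\,\pi(dp),
\end{equation}
where $\pi$ is a $\sigma$-finite measure on the set of admissible measures,
and $m_1$ is carried by one-term series and is a mixture of the measures
$z^{-\al-1}dz$, $\al\ge0$. One can choose $\pi$ so that, for every bounded
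$b$ with $mR_b=\la_bm$,
\begin{equation}\label{cov}
\int H(T_bp)\,\Phi_p(b)\,\pi(dp)=\la_b\int H(p)\,\pi(dp)
\qquad\text{for all }H\ge0 .
\end{equation}
\end{theorem}

\noindent{\bf Remarks. 1.} Conversely, by Lemma~\ref{l:basic},
equation~(\ref{cov}) implies that $\int L_p\,\pi(dp)$ is an eigenmeasure of
$R_b$. So for bounded $a$ the description is complete. It replaces the random
operator $R_a$ by the explicit deterministic map $T_a$.

{\bf 2.} If $\Psi_m(1)<\infty$, then $m_1=0$ and $\pi$ has total mass
$\Psi_m(1)$.

{\bf 3.} The non-lattice condition is necessary. Suppose that $a$ takes
values in $2^{\mathbb Z}$ and $M_a(\al)=1$ for some $\al\in(0,1)$. Then the
Poisson process with mean measure $\sum_{k\in\mathbb Z}2^{-k\al}\delta_{2^k}$
is invariant. We do not know whether temperedness can be weakened to
finiteness on the sets $\{\eps\le|\om|\le1/\eps\}$.

\section{The index of a term}\label{s:index}

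The first half of the proof finds the indices. We write $\om\setminus i$ for
the series $\om$ with its $i$th term deleted; it may be zero.

\begin{lemma}\label{l:index}
Under the hypotheses of Theorem~\ref{th:main} there is a measure $\hat m$ on
marked series, with projection $m$, which has the following properties.

{\rm 1)} For some measure $K$ and all $F\ge0$,
\begin{equation}\label{one}
\int\sum_iF(\om\setminus i,z_i,\al_i)\,d\hat m
=\int K(d\om',d\al)\int_0^\infty F(\om',z,\al)\,z^{-\al-1}dz .
\end{equation}

{\rm 2)} If $mR_b=\la_bm$, then $\hat mR_b=\la_b\hat m$.
\end{lemma}

\begin{proof}
Let $\rho$ be the law of $a$ and let $mR_a=\la m$. Start from the measure
$\la^{-n}m$ and apply $R_a$ $n$ times. Record with each term the factors
$\xi_1,\dots,\xi_n$ which it received, the most recent one first. Denote the
resulting measure by $m^{(n)}$. Since $mR_a=\la m$, erasing $\xi_n$ sends
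$m^{(n)}$ to $m^{(n-1)}$, and $m^{(0)}=m$. The spaces are standard Borel and
$m$ is $\sigma$-finite, so Kolmogorov's theorem gives a projective limit
$\tilde m$. Under $\tilde m$ every term has an infinite {\it past}
$\xi=(\xi_1,\xi_2,\dots)$.

Define a measure $\Cm$ on triples $(\om',z,\xi)$ by
$$
\Cm[F]=\int\sum_iF(\om\setminus i,z_i,\xi^{(i)})\,d\tilde m ,
$$
where the terms of $\om\setminus i$ keep their pasts. The last $n$ factors of
a term are chosen independently of its state $n$ steps ago, and of everything
that happens to the other terms. Hence, if $H\ge0$ is a function of
$\big(\om',\,z/(\xi_1\cdots\xi_n),\,\xi_{n+1},\xi_{n+2},\dots\big)$ and
$g\ge0$, then
\begin{equation}\label{indep}
\Cm\big[H\cdot g(\xi_1,\dots,\xi_n)\big]=\Cm[H]\int g\,d\rho^{n}.
\end{equation}
Moreover,
\begin{equation}\label{fin}
\Cm\{|\om'|\le k,\ 1/j\le z\le j\}<\infty\qquad\text{for all }j,k\ge1 .
\end{equation}
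Indeed, the series which contribute to this set satisfy $1/j\le|\om|\le k+j$,
and each has at most $j(k+j)$ terms of size at least $1/j$.

By~(\ref{indep}), the measure $\Cm$ is invariant under finite permutations of
the $\xi_n$. By~(\ref{fin}), its projection to $(\om',z)$ is $\sigma$-finite.
So de Finetti's theorem applies. The limiting empirical law $\varrho$ of the
sequence $\xi$ exists almost everywhere, and given $(\om',z,\varrho)$ the
$\xi_n$ are independent with law $\varrho$. Put $D=(\om',\varrho)$.
By~(\ref{fin}) again, the projection of $\Cm$ to $(D,z)$ can be written as
$q(dD)\mu_D(dz)$, where the measures $\mu_D$ on $(0,\infty)$ are non-zero and
locally finite.

Since $\varrho$ is a function of $(\xi_2,\xi_3,\dots)$, we may
apply~(\ref{indep}) with $n=1$ and $H=H_0(D)\varphi(z/\xi_1)$. Let $\varphi$
and $g$ run over a countable determining family of compactly supported
functions. We find that, for almost every $D$, the map
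$(z,\xi)\mapsto(z/\xi,\xi)$ sends $\mu_D\times\varrho$ to a product
$\mu'_D\times\rho$. The measure $\mu'_D$ is non-zero and locally finite
because $\mu_D$ is. It follows that $\varrho=h\rho$ for some function $h$,
and that for $\rho$-almost every $\xi$
\begin{equation}\label{dil}
h(\xi)\cdot(\text{the image of }\mu_D\text{ under }z\mapsto z/\xi)=\mu'_D .
\end{equation}
In particular, $h>0$ almost everywhere.

Consider the set of those $s>0$ for which the dilation by $s$ multiplies
$\mu_D$ by a constant. It is a group, and it is closed because $\mu_D$ is
locally finite. By~(\ref{dil}) it contains $\xi/\xi'$ for
$\rho\times\rho$-almost every pair. As $a$ is non-lattice, it is the whole
half-line. Therefore $\mu_D$ is a multiple of $z^{-\al-1}dz$ for some real
$\al$, and~(\ref{dil}) gives $h(\xi)=\xi^\al/M_a(\al)$. Since $a$ is not
constant, $\al$ is determined by $\varrho$, and hence by the past of the
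term. We take it as the index, erase the pasts, and obtain a measure $\hat m$
satisfying~(\ref{one}).

To prove 2), multiply the present value of each term by an independent copy
of $b$, and keep its past. In the construction of $m^{(n)}$ this
multiplication can equally well be made before the $n$ steps. Hence it sends
$m^{(n)}$ to $\la_bm^{(n)}$ for every $n$. So it sends $\tilde m$ to
$\la_b\tilde m$, and it does not change the indices.
\end{proof}

\section{Proof of the classification theorem}\label{s:proof}

The second half of the proof uses nothing about $\hat m$ except
identity~(\ref{one}).

\begin{lemma}\label{l:gibbs}
A tempered measure $\hat m$ on marked series which satisfies~(\ref{one}) has
the form $\hat m_1+\int\hat L_p\,\pi(dp)$. Here $\hat m_1$ is its restriction
to the one-term series of non-negative index, and $\pi$ is $\sigma$-finite.
Moreover, there is a measurable function $p(\om)$ such that $p(\om)=p$ almost
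everywhere with respect to $\hat L_p$, for every admissible $p$.
\end{lemma}

\begin{proof}
Put $m'=e^{-|\om|}\hat m$. This measure is finite on each set
$\{|\om|>\eps\}$. It satisfies~(\ref{one}), with another $K$, and with
$z^{-\al-1}dz$ replaced by $\mu_\al(dz)=e^{-z}z^{-\al-1}dz$.

\smallskip\noindent{\it Resampling.}
Let $\Delta$ be a set of pairs $(z,\al)$ whose sections $\Delta_\al$ have
finite $\mu_\al$-measure, and suppose that almost every series has finitely
many terms in $\Delta$. Then $m'$ is unchanged if the values of all terms in
$\Delta$ are replaced by independent samples from the laws
$\mu_\al(\,\cdot\mid\Delta_\al)$, the indices being kept. Indeed, on the set
where there are $n$ such terms, number them at random. By~(\ref{one}), we may
resample any one of them without changing the measure, and so we may resample
all $n$ in turn.

\smallskip\noindent{\it Negative indices.}
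Take $\Delta=\{\al\le-\eps,\ z>1/l\}$ with $l>1$. A resampled term exceeds
$1$ with probability at least $\delta>0$, where $\delta$ is the probability
that a gamma variable with parameter $\eps$ exceeds $1$. Let $B_\eps$ be the
set of series having an index $\le-\eps$. Letting $l\to\infty$, we get
$$
m'(B_\eps)\le\delta^{-1}m'\{z_1>1\}<\infty .
$$
Next, consider the set where at least $k$ terms lie in $\Delta$ and at most
$j$ terms exceed $1$. Its measure is at most $m'(B_\eps)$ times the
probability of at most $j$ successes in $k$ trials with success probability
$\delta$. Let $l\to\infty$ and then $k\to\infty$. We see that almost every
series has finitely many indices $\le-\eps$. So the negative indices form a
sequence $(-\ka_i)$, and resampling applies to $\Delta=\{\al\le-\eps\}$.

\smallskip\noindent{\it Non-negative indices.}
For $\al\ge0$ introduce the coordinate $u=\mu_\al[z,\infty)$. It maps
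$(0,\infty)$ onto itself and turns $\mu_\al$ into the Lebesgue measure. Let
$N(U)$ be the number of terms with $\al\ge0$ and $u\le U$. Such terms satisfy
$z\ge e^{-eU}$, so $N(U)<\infty$ and $m'\{N(U)\ge1\}<\infty$.

For $U=1,2,\dots$, let $\F_U$ be the $\sigma$-field which records the marked
series except for the values of these $N(U)$ terms; the list of their indices
is recorded. The $\F_U$ decrease to a $\sigma$-field $\F_\infty$. By
resampling, given $\F_U$ the $N(U)$ coordinates $u$ are independent and
uniform on $[0,U]$. Put $\ell=\limsup N(U)/U$.

Fix $U^*$, and split the set where $N(U)>\eps U$ for some $U\le U^*$
according to the largest such $U$. The piece corresponding to $U$ belongs to
$\F_U$. On it, the conditional probability of $N(1)\ge1$ is at least
$1-(1-1/U)^{\eps U}\ge1-e^{-\eps}$. Summing and letting $U^*\to\infty$, we
obtain
$$
m'\{\ell>\eps\}\le(1-e^{-\eps})^{-1}\,m'\{N(1)\ge1\}<\infty .
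$$
On the other hand, let $U_0\le U$. Given $N(U)=n$, the conditional
probability of $N(U_0)\ge2$ is at most $nU_0/U$ times that of $N(U_0)\ge1$.
Hence
$$
m'\{N(U_0)\ge2,\ N(U)\le\eps U\}\le\eps U_0\,m'\{N(U_0)\ge1\}.
$$
Let $U\to\infty$ and then $\eps\to0$. It follows that almost every series
with $\ell=0$ has at most one term of non-negative index.

\smallskip\noindent{\it The conditional law.}
The sets $A_\eps=B_\eps\cup\{\ell>\eps\}\cup\{z_0>\eps\}$ have finite
$m'$-measure and are preserved by all the resamplings above. Almost every
series outside their union is a one-term series of non-negative index. We may
therefore restrict $m'$ to one set $A_\eps$, normalize it, and write $\E'$
for the expectation.

Let $f(\al,u)\ge0$ be bounded and vanish for $u>U_0$, and put
$g(\al)=\int(1-e^{-f(\al,u)})du$. For $U\ge U_0$ we have
\begin{equation}\label{binom}
\E'\Big[\exp\Big(-\sum_if(\al_i,u_i)\Big)\,\Big|\,\F_U\Big]
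=\prod_{u_i\le U}\Big(1-\frac{g(\al_i)}U\Big),
\end{equation}
where only terms of non-negative index take part. By backward martingale
convergence, the left-hand side has a positive limit as $U\to\infty$. Taking
$f=1_{u\le1}$ shows that $\ell<\infty$ almost surely.

Since $\E'[N(1)\mid\F_U]=N(U)/U$, truncation of $N(1)$ gives
$\E'[N(1)\mid\F_\infty]\le\ell$. So $N(1)$ is integrable on each of the sets
$\{\ell\le k\}\in\F_\infty$. Define a finite random measure on $[0,\infty)$
by $c=\E'[\sum_{u_i\le1}\delta_{\al_i}\mid\F_\infty]$. For every bounded $g$,
almost surely,
\begin{equation}\label{lln}
\frac1U\sum_{u_i\le U}g(\al_i)
=\E'\Big[\sum_{u_i\le1}g(\al_i)\,\Big|\,\F_U\Big]\longrightarrow\int g\,dc .
\end{equation}
Thus the right-hand side of~(\ref{binom}) tends to $\exp(-\int g\,dc)$. This
means that, given $\F_\infty$, the terms of non-negative index form a Poisson
process with mean measure $\mu_\al(dz)\,c(d\al)$. Their sum is finite, so
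$\iint(z\wedge1)\mu_\al(dz)c(d\al)<\infty$. Hence $c$ is carried by $[0,1)$
and $\int\Gamma(1-\al)\,dc<\infty$.

Resampling with $\Delta=\{\al\le-\eps'\}$, for all $\eps'>0$, shows that the
terms of negative index are independent gamma variables with parameters
$\ka_i$, given $(\ka_i)$, $z_0$ and all the other terms. Their sum is finite,
so $\sum\ka_i<\infty$. Put
$$
p(\om)=\sum_i\ka_i\delta_{-\ka_i}+\Gamma(1-\al)\,c(d\al)+z_0\delta_1 .
$$
We have shown that the conditional law of $\om$ given $p(\om)=p$ is
$\hat Q_p$. The limits~(\ref{lln}), for a countable determining family of
functions $g$, define $p(\om)$ without reference to $\eps$ or $\hat m$. By
the law of large numbers, $p(\om)=p$ almost surely under every $\hat Q_p$. It
remains to take for $\pi$ the distribution of $p(\om)$ under the restriction
of $m'$ to $\bigcup A_\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
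Apply Lemmas~\ref{l:index} and~\ref{l:gibbs}, and erase the indices. The form
of $m_1$ is identity~(\ref{one}) restricted to $\om'=0$. Now let
$mR_b=\la_bm$, so that $\hat mR_b=\la_b\hat m$. The set of one-term series of
non-negative index and its complement are both preserved by $R_b$. Hence
Lemma~\ref{l:basic} gives
$$
\int\Phi_p(b)\hat L_{T_bp}\,\pi(dp)=\la_b\int\hat L_p\,\pi(dp).
$$
Integrating the function $e^{-|\om|}H(p(\om))$ against both sides
yields~(\ref{cov}).
\end{proof}

\section{Two multiplicators determine the quasi-Lebesgue and stable
measures}\label{s:two}

In~\cite{TVY} a measure is called $\al$-stable if any two linear functionals
with equal $\al$-norms are equivalent with respect to it. We show that for
eigenmeasures a single pair is enough to test this.

\begin{definition}
Bounded non-lattice multiplicators $a,b$ form an $\al$-pair if
$\|a\|_\beta\ge\|b\|_\beta$ for all real $\beta$, with equality exactly at
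$\beta=\al$.
\end{definition}

Such pairs exist for every $\al$. Put $v=2^\al$. Let $a_0$ take the values
$8$ and $2$ with probabilities proportional to $1$ and $2v+v^2$. Let $b_0$
take the values $4$ and $1$ with probabilities proportional to $1+2v$ and
$v^2$. Then
$$
M_{a_0}(\beta)-M_{b_0}(\beta)=\frac{(2^\beta-1)(2^\beta-v)^2}{(1+v)^2}.
$$
This gives the required inequality; at $\beta=0$ one compares the
derivatives. Hence $(a_0\otimes f,\,b_0\otimes f)$ is an $\al$-pair for any
bounded non-lattice $f$.

\begin{theorem}\label{th:two}
Let $(a,b)$ be an $\al$-pair with $\al\le1$, and let $\Psi_m(1)<\infty$. If
$m$ is an eigenmeasure of $R_a$ and $R_b$ with the same eigenvalue, then $m$
is a mixture of basic measures $L_{t\delta_\al}$, $t>0$. If $\al<0$, only
integer multiples $t$ of $|\al|$ occur.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:main}, $m=\int L_p\,\pi(dp)$. If $\la$ is the common
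eigenvalue, then
$$
\int\Phi_p(a)\,\pi(dp)=\Psi_m(a)=\la\Psi_m(1)=\Psi_m(b)
=\int\Phi_p(b)\,\pi(dp)<\infty .
$$
The expression~(\ref{Phi}) is decreasing in each of the norms $\|f\|_\beta$.
So $\Phi_p(a)\le\Phi_p(b)$, and the inequality is strict unless $p$ is
concentrated at $\al$.
\end{proof}

\begin{corollary}
Let $a$ be bounded and non-lattice, with $\int\log a\,d\nu=0$ and
$M_a(\beta)>M_a(-\beta)$ for all $\beta>0$. A measure $m$ with
$\Psi_m(1)<\infty$ is invariant under $R_a$ and $R_{1/a}$ if and only if it
is a mixture of the measures $\tPD(\th)$, $\th>0$.
\end{corollary}

\begin{proof}
The multiplicators $a$ and $1/a$ form a $0$-pair. The converse follows from
Lemma~\ref{l:basic}.
\end{proof}

For example, $\log a$ may be the sum of a uniform variable on $[-1,1]$ and an
independent variable equal to $2$ or $-1$ with probabilities $1/3$ and $2/3$.

\section{Characterization of the two-parameter Poisson--Dirichlet
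measures}\label{s:PD}

We recall these measures in the form which we need~\cite{PY}. Let $0<\al<1$
and $\th>-\al$, and let $\zeta$ be the ordered sequence of jumps of an
$\al$-stable subordinator on $[0,1]$. Then $\PD(\al,\th)$ is the law of
$\zeta/|\zeta|$ weighted by a constant multiple of $|\zeta|^{-\th}$.
Equivalently,
\begin{equation}\label{PDcone}
\PD(\al,\th)\times r^{\th-1}dr=\text{const}\cdot
\int_0^\infty\operatorname{Law}(s\zeta)\,s^{\th-1}ds .
\end{equation}
We extend this to $\al=1$ by taking $\zeta=(1;0,0,\dots)$. For $\al=0$,
$\th>0$, and for $\al<0$, $\th\in\{|\al|,2|\al|,\dots\}$, the measure
$\PD(\al,\th)$ is defined by
$\PD(\al,\th)\times r^{\th-1}dr=\Gamma(\th)L_{\th\delta_\al}$.

Each $\PD(\al,\th)$ satisfies~(\ref{twist}) for every bounded $a$, with
\begin{equation}\label{eig}
\la=\|a\|_\al^{-\th}.
\end{equation}
For $\al\le0$ this is Lemma~\ref{l:basic}. For $\al>0$ it follows
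from~(\ref{PDcone}), because $R_a\zeta$ has the law of $\|a\|_\al\zeta$.

The points $(0;1,0,\dots)$ and $(1;0,0,\dots)$ of $\Sigma$ are fixed by every
$S_a$, and cannot be reached from other points. We call them {\it trivial}.

\begin{theorem}\label{th:PD}
Let $P$ be a probability measure on $\Sigma$.

{\rm 1)} Let $\th>0$ and let $(a,b)$ be an $\al$-pair with $\al\le1$. If $P$
satisfies~(\ref{twist}) for $a$ and for $b$ with the same $\la$, then
$P=\PD(\al,\th)$. In particular, if $\al<0$, then $\th/|\al|$ is an integer.

{\rm 2)} Let $\th<0$ and let $a$ be bounded and non-lattice. If $P$
satisfies~(\ref{twist}) and does not charge the trivial points, then
$P=\PD(\al,\th)$, where $\al$ is determined by~(\ref{eig}) and $-\th<\al<1$.
\end{theorem}

\begin{proof}
Put $m=P\times r^{\th-1}dr$. For a constant multiplicator $s$ we have
$mR_s=s^{-\th}m$.

1) By Theorem~\ref{th:two}, $m$ is a mixture of the measures
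$L_{t\delta_\al}$. So $\Psi_m(f)$ depends on $f$ only through $\|f\|_\al$.
Replacing $f$ by the constant $\|f\|_\al$ gives
$\Psi_m(f)=\Gamma(\th)\|f\|_\al^{-\th}$. If $\al<0$, then $\Psi_m(s)$ is also
a positive combination of the powers $s^{-k|\al|}$, $k\ge1$, so $\th=k|\al|$
for some $k$. By~(\ref{eig}), the measure $\PD(\al,\th)\times r^{\th-1}dr$
has the same Laplace transform as $m$.

2) We first show that all indices exceed $-\th$. By Lemma~\ref{l:index},
$\hat m$ is homogeneous of degree $\th$. So the measure $K$ in~(\ref{one})
satisfies $K(sB)=\int_Bs^{\th+\al}dK$, where the dilation acts on $\om'$. The
set
$$
B=\{0<|\om'|\le1,\ -j\le\al\le-\th\}
$$
has finite $K$-measure by~(\ref{fin}). As $s\downarrow0$, the sets $sB$
decrease to the empty set, while $K(sB)\ge K(B)$. Hence $K(B)=0$. Dilating
$B$ and letting $j\to\infty$ proves the claim, since $m$ does not charge
one-term series.

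Thus $m_1=0$, and $\pi$-almost every $p$ is carried by $(-\th,1)\cup\{1\}$.
It is not carried by $\{1\}$ alone, since $m$ does not charge purely diffuse
points. In particular $\th>-1$, and so
$$
I:=\int(1-e^{-|\om|})\,dm<\infty .
$$
For such $p$ the measure $L_p$ has finite mass $\exp\int\al^{-1}p(d\al)$. Let
$\pi'$ be $\pi$ multiplied by this mass. By~(\ref{Phi}),
$$
I=\int\Big(1-\exp\Big(-\int\al^{-1}p(d\al)\Big)\Big)\pi'(dp),
$$
and~(\ref{cov}) says that the map $p\mapsto M_bp$ sends $\pi'$ to
$\la_b\pi'$.

Dividing $a$ by the constant $\la^{-1/\th}$, we may assume that $\la=1$. Then
$\pi'$ is invariant under $p\mapsto M_ap$ and under the inverse map. So for
all $n\in\mathbb Z$
$$
I=\int\Big(1-\exp\Big(-\int M_a(\al)^n\al^{-1}p(d\al)\Big)\Big)\pi'(dp).
$$
Let $n\to+\infty$. By Fatou's lemma, the set of those $p$ which charge
$\{M_a>1\}$ has $\pi'$-measure at most $I$. This set is invariant under the
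maps $p\mapsto s^\al p(d\al)$, which multiply $\pi'$ by $s^{-\th}$. Since
$\th\ne0$, its measure is zero. Letting $n\to-\infty$ gives the same
conclusion for $\{M_a<1\}$.

Hence almost every $p$ is concentrated at the unique $\al>0$ with
$\|a\|_\al=1$, and $-\th<\al<1$. So $m$ is a mixture of the laws of $s\zeta$.
The behavior of $\pi'$ under dilations forces the mixing measure to be a
multiple of $s^{\th-1}ds$. Now~(\ref{PDcone}) gives $P=\PD(\al,\th)$.
\end{proof}

\section{Eigenmeasures of all multiplicators and the general Markov--Krein
identity}\label{s:mk}

Fix $\th>0$. For a probability measure $P$ on $\Sigma$ and a bounded
multiplicator $f$, put
$$
G(f)=\int_\Sigma\E\,\langle f,y\rangle^{-\th}\,dP(y).
$$
This is the Laplace transform of $m=P\times r^{\th-1}dr/\Gamma(\th)$. For
$f=1+tg$ it is the generalized Cauchy--Stieltjes transform of the law of the
random mean $\langle g,y\rangle$, that is, the left-hand side of the
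Markov--Krein identity.

\begin{theorem}\label{th:mk}
The following conditions are equivalent.

{\rm 1)} $m$ is an eigenmeasure of $R_a$ for every bounded $a$.

{\rm 2)} $G(a\otimes b)=G(a)G(b)$ for all bounded $a$ and $b$.

{\rm 3)} There is an admissible measure $\tau$ of total mass $\th$ such that,
for all bounded $f$,
\begin{equation}\label{MK}
G(f)=\exp\Big(-\int\log\|f\|_\al\,\tau(d\al)\Big).
\end{equation}
The correspondence $P\mapsto\tau$ is a bijection between such measures $P$
and all admissible measures of mass $\th$.
\end{theorem}

\begin{proof}
Conditions 1) and 2) are equivalent, with eigenvalue $G(a)$, because
$\Psi_{mR_a}(b)=G(a\otimes b)$ and the Laplace transform determines the
measure. Clearly 3) implies 2).

Note that a compactly supported finite measure $\tau$ is determined by the
right-hand side of~(\ref{MK}). Indeed, let $f$ equal $e^x$ with probability
$s$ and $1$ otherwise. Differentiating the exponent in $s$ at $s=0$, and then
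in $x$, gives $\int e^{\al x}\tau(d\al)$.

Assume 1). By Theorem~\ref{th:main}, $m=\int L_p\,\pi(dp)$, where $\pi$ is a
probability measure satisfying~(\ref{cov}) for all bounded $b$, with
$\la_b=G(b)$. Put $\tau=\int p\,\pi(dp)$. Its total mass is
$\int|\om|e^{-|\om|}dm=\th$. For a constant $s<1$ we have
$\Phi_p(s)\ge s^{-\sum\ka_i}$ and $G(s)=s^{-\th}$. Letting $s\to0$ shows that
$\sum\ka_i\le\th$ almost surely, so $\tau$ is carried by $[-\th,1]$.

Fix $f$. For $0\le s\le1$, let $b_s$ have the law of $f$ with probability $s$
and equal $1$ otherwise, so that $M_{b_s}=1+s(M_f-1)$. The function
$$
\psi_s(\al)=\frac{\partial}{\partial s}\log\|b_s\|_\al
=\frac{M_f(\al)-1}{\al\,M_{b_s}(\al)}
$$
is bounded and continuous on $[0,1]\times[-\th,1]$.
Differentiating~(\ref{Phi}), we get
$$
\frac{\partial}{\partial s}\Phi_p(b_s)
=-\Phi_p(b_s)\int\psi_s\,d(T_{b_s}p).
$$
Integrate this over $s\in[0,t]$ and over $p$, and use~(\ref{cov}) with
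$H(p)=\int\psi_s\,dp$. The same identity with $|\psi_s|$ justifies Fubini's
theorem. We obtain
$$
G(b_t)=1-\int_0^tG(b_s)\Big(\int\psi_s\,d\tau\Big)ds .
$$
Solving this equation and putting $t=1$ gives~(\ref{MK}).

It remains to see that $\tau$ is admissible. Let $B$ be a set of positive
$\pi$-measure which depends only on the restriction of $p$ to $(-\infty,0)$.
The maps $T_b$ do not change this restriction. So the conditional measure
$\pi(\,\cdot\mid B)$ also satisfies~(\ref{cov}) with $\la_b=G(b)$; in
particular $\int\Phi_p(b)\,\pi(dp\mid B)=G(b)$. The computation above now
gives~(\ref{MK}) with $\tau_B=\int p\,\pi(dp\mid B)$ in place of $\tau$.
Hence $\tau_B=\tau$ for every such $B$. This means that $p$ and $\tau$
coincide on $(-\infty,0)$ for almost every $p$, which proves 3).

Finally, let $\tau$ be any admissible measure of mass $\th$. Let $\gamma$ be
the gamma process on $(0,1]$ with the $\sigma$-finite parameter measure
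$\al^{-1}\tau(d\al)$. Let $p$ equal $\tau$ on $(-\infty,0]$ and
$\al\,\gamma(d\al)$ on $(0,1]$. Then $p$ is almost surely admissible. The
Laplace transform of the gamma process gives
$$
\E\exp\Big(-\int(M_f(\al)-1)\,\gamma(d\al)\Big)
=\exp\Big(-\int_{(0,1]}\log M_f(\al)\,\frac{\tau(d\al)}\al\Big).
$$
So the Laplace transform of $m=\E L_p$ is the right-hand side of~(\ref{MK}).
It is homogeneous of degree $-\th$ in $f$. Therefore
$m=P\times r^{\th-1}dr/\Gamma(\th)$ for a probability measure $P$, which is
unique because $G$ determines $m$.
\end{proof}

\noindent{\bf Remarks. 1.} The measures $\PD(\al,\th)$ correspond to the
one-point measures $\tau=\th\delta_\al$. Adding measures $\tau$ corresponds
to merging independent series. Thus $\tau=\sum_{j=1}^n\th_j\delta_{\al_j}$
gives the union of independent $\PD(\al_j,\th_j)$ series, scaled by a
Dirichlet vector with parameters $\th_j$. In general, the weights of the
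stable components form a gamma process on the interval of indices. For
$\tau=\th\delta_\al$ this is the representation in~\cite[Proposition~21]{PY}.

{\bf 2.} The eigenvalue of $R_a$ fixes only one linear functional of $\tau$.
So for $\th>0$, in contrast with $\th<0$, a single multiplicator does not
characterize $\PD(\al,\th)$ when $0\le\al<1$.

{\bf 3.} Under $m$, the functional $\langle f,\om\rangle$ has the
distribution $G(f)\,r^{\th-1}dr/\Gamma(\th)$. So each $\tau$ gives a
$\sigma$-finite measure for which the law of a linear functional depends only
on the multiplicative quasi-norm $G(f)^{-1/\th}$. The zero-stable measure
of~\cite{TVY} is the case $\tau=\th\delta_0$.

\section{The Brownian motion as the other end of the scale}\label{s:bm}

Let $W$ be the white noise on $(X,\nu)$ and let $\eps_1,\eps_2,\dots$ be fair
signs, all independent of each other and of the $X_i$. With $\om\in C$ we
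associate the symmetric noise
$$
\chi_\om=\sqrt{z_0}\,W+\sum_{i\ge1}\eps_i\sqrt{z_i}\,\delta_{X_i},
$$
whose quadratic variation is $\eta_\om$. The noise $a\chi_\om$ has quadratic
variation $a^2\eta_\om$. So multiplication by $a$ acts on the squared jumps
and on the total Gaussian variance as the operator $R_{a^2}$.

\begin{corollary}
Let $(a,b)$ be a $\beta$-pair with $0\le\beta\le2$, and let
$\Psi_m(1)<\infty$. Suppose that $m$ is an eigenmeasure of $R_{a^2}$ and
$R_{b^2}$ with the same eigenvalue. Then the distribution of $\chi_\om$ under
$m$ is a mixture of
\begin{itemize}
\item multiples of the white noise, if $\beta=2$;
\item symmetric $\beta$-stable noises, if $0<\beta<2$;
\item quasi-Lebesgue measures with independent random signs, if $\beta=0$.
\end{itemize}
\end{corollary}

\begin{proof}
Since $\|a^2\|_\al=\|a\|_{2\al}^2$, the multiplicators $a^2$ and $b^2$ form a
$(\beta/2)$-pair. By Theorem~\ref{th:two}, $m$ is a mixture of the measures
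$L_{t\delta_{\beta/2}}$. For $\beta=2$ only the diffuse part is present. For
$\beta<2$, the restriction of $L_{t\delta_{\beta/2}}$ to $\{z_1\le r\}$ is
proportional to the law of a Poisson process on $(0,r]$ with mean measure
$\text{const}\cdot z^{-\beta/2-1}dz$, for every $r$. The substitution
$w=\sqrt z$ turns this mean measure into $\text{const}\cdot w^{-\beta-1}dw$.
\end{proof}

\end{document}
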